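# One likelihood bound for empirical and hierarchical Bayes estimation of the Pitman–Yor parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian nonparametric answers to species-sampling problems depend on the discount $\alpha$ and the scale $\theta$ of the Pitman–Yor prior. Balocchi, Favaro and Naulet found the large sample limits of the marginal maximum likelihood estimator and of the posterior distribution of $(\alpha,\theta)$, both under the model and under power-law misspecification. We give a short, elementary proof of these results, on the whole parameter space and under the same assumption on the data. The proof rests on one global upper bound for the likelihood ratio. The limit of the estimator then follows by compactness, and that of the posterior by dominated convergence. We also obtain joint convergence in total variation, and we identify exactly which improper product priors can be used.

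## 1 Introduction

Since Fisher, Corbet and Williams (1943), statisticians have used the species counts in a sample to predict what further sampling would reveal. The Bayesian nonparametric approach of Lijoi, Mena and Prünster (2007) puts a prior on the species frequencies, most often the Pitman–Yor process (PYP) of Pitman and Yor (1997). The resulting predictions are sensitive to the discount $\alpha\in(0,1)$ and the scale $\theta>-\alpha$ of this prior. In practice the two parameters are either fitted by maximizing the marginal likelihood (empirical Bayes) or given a prior of their own (hierarchical Bayes).

Balocchi, Favaro and Naulet (2022), henceforth BFN, determined the limits of both procedures when the frequencies follow a power law. Both recover the tail index through $\alpha$. The estimator of $\theta$ converges to a function of the tail index and the tail constant, while the posterior of $\theta$ never concentrates. The difficulty is that the parameter space is not compact, and only one of the two parameters is consistently estimable. BFN handle the estimator by successively shrinking the region where it can lie, through seven propositions and five lemmas. A separate truncation argument then handles the posterior.

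Several other works are close to theirs. Favaro and Naulet (2023) treat the submodel $\theta=0$. Franssen and van der Vaart (2022) prove asymptotic normality and a Bernstein–von Mises theorem for $\alpha$. They allow a slowly varying factor in the tail, but require a polynomially small remainder and confine $\theta$ to a bounded or slowly growing interval. Koriyama, Matsuda and Komaki (2026) obtain the limit law of the estimator under the model, by martingale and profile likelihood arguments. Ascolani, Beraha and Favaro (2026) classify the behaviour of the estimator under general assumptions on the counts, by analysing the score equations. In the regime considered here, their theorem states that the estimator of $\theta$ is bounded in probability. None of these results gives the joint posterior limit of BFN.

### 1.1 Our contributions

We prove the main asymptotic results of BFN, namely their Theorems 4 and 5 and the well-specified versions, their Theorems 1 and 2. These are Theorems 3, 4, 1 and 2 below, respectively. Their minimax bound and their posterior representations are independent of these results and are not considered here.

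Let $K_n$ be the number of observed species, let $a_n$ be the estimator of $\alpha$ in the submodel $\theta=0$, and put $\gamma=\theta+\alpha$. We show that, for every $q\ge0$ and on the entire parameter space, the likelihood divided by its maximum over the submodel is at most

$$C\,(1-\alpha)^q\,\frac{\gamma}{(1+\gamma)^q}\,e^{-cK_n(\alpha-a_n)^2}.$$

The reason is as follows. For fixed $\gamma$, the log-likelihood is concave in $\alpha$ with curvature at least of order $K_n$. Its slope at $a_n$ is $O(\log n+\sqrt{K_n\min(\gamma,K_n)})$. Moving $\alpha$ away from $a_n$ can therefore gain only $O(1+\min(\gamma,K_n))$, and the decay of the likelihood along the line $\alpha=a_n$ outweighs this gain. This one bound replaces all the localization steps, for the estimator and the posterior alike.

The bound is, to our knowledge, new, but several ingredients are borrowed. Combining a local limit of the likelihood ratio with a global bound is the classical method of Ibragimov and Has'minskii (1981). The parameter $\gamma$, the comparison with $\theta=0$ and the Efron–Stein variance estimate come from BFN. Franssen and van der Vaart (2022) use concavity in $\alpha$ at fixed $\theta$, and a decomposition of the score similar to (S5) below. The integral formula for expected occupancy counts goes back to Karlin (1967); see also Gnedin, Hansen and Pitman (2007).

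### 1.2 Organization of the paper

Section 2 introduces the likelihood and its limiting shape. Section 3 states the four theorems and the two propositions from which they follow. Section 4 notes an extension to other random partitions. All proofs are in the Supplementary Material that follows it.

## 2 The marginal likelihood under the PYP prior

### 2.1 The sampling formula

Let $N_{j,n}$ be the number of times species $j$ occurs in the sample $\mathbf X_n=(X_1,\dots,X_n)$. Let $K_n$ be the number of species seen at least once, and $J_n$ the number seen at least twice. We use the coordinates $(\alpha,\gamma)\in(0,1)\times(0,\infty)$, where $\gamma=\theta+\alpha$. Under the PYP prior, the log-probability of the partition induced by $\mathbf X_n$ is (Pitman, 2006, Chapter 3)

$$\ell_n(\alpha,\gamma)=\sum_{i=0}^{K_n-2}\log(\gamma+i\alpha)+\sum_j\sum_{l=1}^{N_{j,n}-1}\log(l-\alpha)-\sum_{i=1}^{n-1}\log(\gamma+i-\alpha).\tag{1}$$

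A marginal maximum likelihood estimator (MMLE) is a pair $(\hat\alpha_n,\hat\theta_n)$ such that $(\hat\alpha_n,\hat\alpha_n+\hat\theta_n)$ maximizes (1). Given a prior $G=G_\alpha\otimes G_\gamma$, the posterior $\Pi(\cdot\mid\mathbf X_n)$ is proportional to $e^{\ell_n}\,\mathrm dG$.

In the submodel $\theta=0$ the log-likelihood is $\ell_n^0(\alpha)=\ell_n(\alpha,\alpha)$, and

$$(\ell_n^0)'(\alpha)=\frac{K_n-1}{\alpha}-\sum_j\sum_{l=1}^{N_{j,n}-1}\frac1{l-\alpha}.\tag{2}$$

Thus $(\ell_n^0)''\le-(K_n-1)$. If $1<K_n<n$, then $\ell_n^0$ tends to $-\infty$ at both endpoints, so it has a unique maximizer $a_n$. As in BFN, we put $\hat V_n=-(\ell_n^0)''(a_n)$.

### 2.2 The limiting likelihood of the scale

For $\alpha\in(0,1)$ and $s>0$, define

$$h_{\alpha,s}(\gamma)=\frac{\Gamma(1+\gamma-\alpha)}{\Gamma(\gamma/\alpha)}\,s^{\gamma/\alpha-1},\qquad\gamma>0.$$

This function is $O(\gamma)$ at zero. By Stirling's formula, it decays faster than any exponential at infinity. Let $\psi=(\log\Gamma)'$ and $\theta=\gamma-\alpha$. The series $\psi'(1+z)=\sum_{k\ge1}(k+z)^{-2}$ gives

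$$(\log h_{\alpha,s})''(\gamma)=\sum_{k\ge1}\left[\frac1{(k+\theta)^2}-\frac1{(\alpha k+\theta)^2}\right]<0.$$

So $h_{\alpha,s}$ has exactly one critical point, which is its maximizer. Setting the derivative to zero shows that this point is $\alpha+\vartheta(\alpha,s)$, where $\vartheta(\alpha,s)$ is the unique root $\theta>-\alpha$ of

$$s=\exp\{\psi(\theta/\alpha+1)-\alpha\psi(\theta+1)\}.\tag{3}$$

## 3 Estimation of the discount and the scale

We allow improper priors, provided that $G_\alpha$ and $G_\gamma$ are nonzero and that, for some $q\ge0$,

$$\int_0^1(1-\alpha)^q\,G_\alpha(\mathrm d\alpha)<\infty,\qquad\int_0^\infty\frac{\gamma}{(1+\gamma)^q}\,G_\gamma(\mathrm d\gamma)<\infty.\tag{4}$$

Every proper prior satisfies (4) with $q=1$. The condition costs nothing: if it fails for all $q$, then the posterior is undefined for every sample of every size (Section S6).

### 3.1 The well-specified case

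Suppose that $P\sim\mathrm{PYP}(\alpha_0,\theta_0)$, with $\alpha_0\in(0,1)$ and $\theta_0>-\alpha_0$, and that the $X_i$ are i.i.d. from $P$ given $P$. Then $K_n/n^{\alpha_0}$ converges almost surely to a positive random variable $S_{\alpha_0,\theta_0}$, which has a density (Pitman, 2006, Theorem 3.8).

**Theorem 1.** *In this model an MMLE exists with probability tending to one. Every MMLE satisfies*

$$\hat\alpha_n=\alpha_0+o_p(1),\qquad\hat\theta_n=\vartheta(\alpha_0,S_{\alpha_0,\theta_0})+o_p(1).$$

**Theorem 2.** *In the same model, let $G_\alpha$ and $G_\gamma$ satisfy (4) and have continuous, positive densities. Then $\Pi(|\alpha-\alpha_0|>\varepsilon\mid\mathbf X_n)=o_p(1)$ for each $\varepsilon>0$. There is also a random variable $W>0$ such that*

$$\Pi(|\theta-\theta_0|\le W\mid\mathbf X_n)\le\tfrac12+o_p(1).$$

Both theorems are proved in Section S5, by conditioning on $P$. By (3), the map $\vartheta(\alpha_0,\cdot)$ is injective, so the limit of $\hat\theta_n$ has no atoms. Neither procedure is therefore consistent for $\theta_0$.

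### 3.2 The misspecified case

Now let the $X_i$ be i.i.d. from a fixed discrete distribution with weights $(p_j)_{j\ge1}$, and put $\bar F(x)=\#\{j:p_j>x\}$. We use the assumption of BFN.

**Assumption 1.** *For some $L>0$ and $\alpha_*\in(0,1)$,*

$$\bar F(x)=Lx^{-\alpha_*}+o\!\left(\frac{x^{-\alpha_*}}{\log(1/x)}\right)\qquad\text{as }x\to0.$$

Write $s=L\Gamma(1-\alpha_*)$, $h=h_{\alpha_*,s}$ and $\theta_*=\vartheta(\alpha_*,s)$.

**Theorem 3.** *Under Assumption 1, an MMLE exists with probability tending to one. Every MMLE satisfies*

$$\hat\alpha_n=\alpha_*+o_p(1/\log n),\qquad\hat\theta_n=\theta_*+o_p(1).$$

The proof is in Section S3. The function $h$, whose maximizer determines $\theta_*$, also describes the posterior.

**Theorem 4.** *Let Assumption 1 and (4) hold, and let $G_\alpha$ have a density $g_\alpha$ that is positive and continuous at $\alpha_*$. Then $H_*(\mathrm d\gamma)\propto h(\gamma)\,G_\gamma(\mathrm d\gamma)$ defines a probability measure, and the posterior is proper with probability tending to one. Moreover,*

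$$\sup_{E}\Big|\Pi\big((\hat V_n^{1/2}(\alpha-\hat\alpha_n),\gamma)\in E\mid\mathbf X_n\big)-\big(\mathcal N(0,1)\otimes H_*\big)(E)\Big|=o_p(1),$$

*where $E$ ranges over the Borel subsets of $\mathbb R\times(0,\infty)$.*

The proof is in Section S4. Restricting $E$ to rectangles gives the conclusion of Theorem 5 of BFN. We do not need $G_\gamma$ to have a density.

**Remark 1.** Theorem 4 spells out two conditions that are implicit in BFN. One is that the posterior exists, which is condition (4). The other is the continuity of $g_\alpha$, which their proof invokes (their Section S11) although their statement mentions only positivity. Section S6 shows that neither condition can simply be dropped.

### 3.3 A global bound on the likelihood

The theorems use only three properties of the data:

$$\frac{K_n}{n^{\alpha_*}}\to s,\qquad\frac{J_n}{K_n}\to1-\alpha_*,\qquad\frac{\log n}{K_n}\,(\ell_n^0)'(\alpha_*)\to0.\tag{5}$$

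**Proposition 1.** *Under Assumption 1, the limits (5) hold in probability.*

The next statement is deterministic. Put $R_n(\alpha,\gamma)=\exp\{\ell_n(\alpha,\gamma)-\ell_n^0(a_n)\}$.

**Proposition 2.** *Consider samples of sizes $n\to\infty$, possibly along a subsequence, that satisfy (5).*

*(i) We have $a_n=\alpha_*+o(1/\log n)$ and $\hat V_n\asymp K_n$.*

*(ii) For each $M>0$, uniformly over $|x|\le M$ and $0<\gamma\le M$,*

$$R_n(a_n+x\hat V_n^{-1/2},\gamma)=(1+o(1))\,e^{-x^2/2}\,h(\gamma).$$

*(iii) For each $q\ge0$ there are $C,c>0$ such that, for all large $n$ and all $(\alpha,\gamma)\in(0,1)\times(0,\infty)$,*

$$R_n(\alpha,\gamma)\le C\,(1-\alpha)^q\,\frac{\gamma}{(1+\gamma)^q}\,e^{-cK_n(\alpha-a_n)^2}.$$

The two propositions are proved in Sections S1 and S2. Parts (i) and (ii) are routine, and part (iii) is the heart of the argument.

## 4 Other random partitions

Independence of the observations is used only in Proposition 1. The conclusions of Theorems 3 and 4 therefore hold for any sequence of random partitions that satisfies (5) in probability, and the limit $s\in(0,\infty)$ may be random. Ascolani, Beraha and Favaro (2026) likewise place their assumptions directly on the counts. They describe the estimator in regimes where (5) fails, which our bound does not cover.

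---

# Supplementary Material

We write $K=K_n$, $J=J_n$, $N_j=N_{j,n}$, $a=a_n$ and $V=\hat V_n$. Constants, explicit or implied, never depend on $n$ or on the point $(\alpha,\gamma)$.

## S1 Proof of Proposition 1

All three statistics in (5) are covered by one lemma.

**Lemma 1.** *Let $|d_l|\le B/(l+1)$ for all $l\ge0$. Put $f(m)=\sum_{l=0}^{m-1}d_l$ and $Y=\sum_jf(N_j)$. Under Assumption 1,*

$$Y=Ln^{\alpha_*}\sum_{l\ge0}d_l\,\frac{\Gamma(l+1-\alpha_*)}{l!}+o_p\!\left(\frac{n^{\alpha_*}}{\log n}\right).$$

*Proof.* We first compute the mean. Let $\varphi(x)=\mathbb E f(\mathrm{Bin}(n,x))$. Then $\varphi(0)=0$ and

$$\varphi'(x)=n\sum_{l=0}^{n-1}d_l\binom{n-1}{l}x^l(1-x)^{n-1-l}.$$

Since $\frac n{l+1}\binom{n-1}l=\binom n{l+1}$, we have

$$|\varphi'(x)|\le B\,\frac{1-(1-x)^n}{x}\le B\min(n,1/x).$$

By Fubini's theorem, $\mathbb EY=\sum_j\varphi(p_j)=\int_0^1\bar F\varphi'$. Write $\bar F(x)=Lx^{-\alpha_*}+\Delta(x)$. By the Beta integral, the first term contributes

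$$\frac{L\,n!}{\Gamma(n+1-\alpha_*)}\sum_{l=0}^{n-1}d_l\frac{\Gamma(l+1-\alpha_*)}{l!}=Ln^{\alpha_*}\sum_{l\ge0}d_l\frac{\Gamma(l+1-\alpha_*)}{l!}+O(1).$$

Here we used that the summands are $O(l^{-1-\alpha_*})$ and that $n!/\Gamma(n+1-\alpha_*)=n^{\alpha_*}(1+O(1/n))$.

By Assumption 1, $x^{\alpha_*}|\Delta(x)|$ is bounded on $(0,1)$, and it is $o(1/\log n)$ uniformly on $(0,n^{-1/2}]$. Hence

$$\int_0^1|\Delta\varphi'|\le o\!\left(\frac1{\log n}\right)\int_0^1x^{-\alpha_*}\min(n,1/x)\,\mathrm dx+O(1)\int_{n^{-1/2}}^1x^{-1-\alpha_*}\,\mathrm dx.$$

The two integrals are $O(n^{\alpha_*})$ and $O(n^{\alpha_*/2})$. So $\mathbb EY$ has the stated expansion. Taking $d=(1,0,0,\dots)$ gives in particular $\mathbb EK=O(n^{\alpha_*})$.

For the variance, we use the Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1). It states that $\operatorname{var}Y\le\sum_i\mathbb E(Y-Y_i)^2$ whenever each $Y_i$ is a square-integrable function of the observations other than $X_i$. Let $Y_i$ be $Y$ computed with $X_i$ deleted. If $X_i$ is of species $j$, then $Y-Y_i=d_{N_j-1}$. Therefore

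$$\operatorname{var}Y\le\mathbb E\sum_{j:N_j\ge1}N_j\,d_{N_j-1}^2\le B^2\,\mathbb EK=O(n^{\alpha_*}),$$

and Chebyshev's inequality completes the proof. ∎

The choices $d=(1,0,0,\dots)$ and $d=(0,1,0,\dots)$ give $Y=K$ and $Y=J$. So $K/n^{\alpha_*}\to s$ and $J/n^{\alpha_*}\to(1-\alpha_*)s$ in probability.

The choice $d_l=1/(\alpha_*-l)$ gives $Y=(\ell_n^0)'(\alpha_*)+1/\alpha_*$, by (2). For this choice the series in Lemma 1 vanishes, because by induction on $m$,

$$\sum_{l=0}^m\frac{\Gamma(l+1-\alpha_*)}{(\alpha_*-l)\,l!}=\frac{\Gamma(m+1-\alpha_*)}{\alpha_*\,m!}\longrightarrow0.$$

This proves the third limit in (5). ∎

## S2 Proof of Proposition 2

### S2.1 Proof of parts (i) and (ii)

By (5), $1<K<n$ for large $n$. Since $(\ell_n^0)''\le-(K-1)$,

$$|a-\alpha_*|\le\frac{|(\ell_n^0)'(\alpha_*)|}{K-1}=o(1/\log n).$$

The series $\sum_{l\ge1}(l-\alpha)^{-2}$ and $\sum_{l\ge1}(l-\alpha)^{-3}$ are bounded near $\alpha_*$. By (2), the second and third derivatives of $\ell_n^0$ are therefore $O(K)$ there. Together with $V\ge K-1$, this proves (i).

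Now let $\alpha=a+xV^{-1/2}$ with $|x|\le M$. Taylor's formula gives

$$\ell_n^0(\alpha)-\ell_n^0(a)=-x^2/2+O(K^{-1/2}).\tag{S1}$$

Also $(\alpha-\alpha_*)\log n\to0$, so $K/n^\alpha\to s$, uniformly in $x$. Writing the products in (1) as ratios of Gamma functions,

$$e^{\ell_n(\alpha,\gamma)-\ell_n^0(\alpha)}=\frac{\Gamma(1+\gamma-\alpha)}{\Gamma(\gamma/\alpha)}\cdot\frac{\Gamma(K+\gamma/\alpha-1)}{\Gamma(K)}\cdot\frac{\Gamma(n)}{\Gamma(n+\gamma-\alpha)}.\tag{S2}$$

As $m\to\infty$, $\Gamma(m+t)/\Gamma(m)\sim m^t$ uniformly for bounded $t$. So the product of the last two factors is $(1+o(1))(K/n^\alpha)^{\gamma/\alpha-1}$. Hence (S2) equals $(1+o(1))h(\gamma)$, uniformly for $0<\gamma\le M$. Uniformity near $\gamma=0$ follows from $\Gamma(z)=\Gamma(1+z)/z$. Combining this with (S1) proves (ii). ∎

### S2.2 Proof of part (iii)

For any $\gamma>0$, put $F(\alpha)=\ell_n(\alpha,\gamma)-q\log(1-\alpha)$. Let $c=(1-\alpha_*)/8$.

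**Step 1: the curvature in $\alpha$.** The first sum in (1) is concave in $\alpha$. The second is a sum of concave terms, $J$ of which equal $\log(1-\alpha)$. For the third, $\gamma+i-\alpha\ge i(1-\alpha)$ and $\sum_i i^{-2}<2$. So, for large $n$ and all $(\alpha,\gamma)$,

$$F''(\alpha)\le\frac{-J+2+q}{(1-\alpha)^2}\le-4cK.\tag{S3}$$

By Taylor's formula and the inequality $by\le b^2/(4cK)+cKy^2$,

$$F(\alpha)\le F(a)+\frac{F'(a)^2}{4cK}-cK(\alpha-a)^2.\tag{S4}$$

**Step 2: the slope at $a$.** Differentiate (1) in $\alpha$ and subtract $(\ell_n^0)'(a)=0$, as given by (2). The double sums cancel, leaving

$$F'(a)=-\frac1a\sum_{i=0}^{K-2}\frac{\gamma}{\gamma+ia}+\sum_{i=1}^{n-1}\frac1{\gamma+i-a}+\frac q{1-a}.\tag{S5}$$

The last two terms are $O(\log n)$. The first sum is at most $K$. It is also at most $1+2\sqrt{K\gamma/a}$, because $\gamma/(\gamma+ia)\le\sqrt{\gamma/(ia)}$ for $i\ge1$. Since $(\log n)^2=o(K)$, there is a constant $A$ such that, for large $n$ and all $\gamma>0$,

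$$\frac{F'(a)^2}{4cK}\le1+A\min(\gamma,K).$$

Inserting this in (S4) gives

$$R_n(\alpha,\gamma)\le e\left(\frac{1-\alpha}{1-a}\right)^q e^{-cK(\alpha-a)^2}\,R_n(a,\gamma)\,e^{A\min(\gamma,K)}.$$

It remains to show that the continuous function

$$u_n(\gamma)=R_n(a,\gamma)\,e^{A\min(\gamma,K)}\,\frac{(1+\gamma)^q}{\gamma}$$

is bounded on $(0,\infty)$, uniformly in large $n$.

**Step 3: the decay along the line $\alpha=a$.** For $\gamma\ne K$, (1) gives

$$(\log u_n)'(\gamma)\le\sum_{i=1}^{K-2}\frac1{\gamma+ia}-\sum_{i=1}^{n-1}\frac1{\gamma+i}+\frac q{1+\gamma}+A\,\mathbf 1\{\gamma<K\}.$$

Suppose $1\le\gamma<K$. Comparing the sums with integrals, the first is at most $a^{-1}\log(2K/\gamma)$. The second is at least $\log\frac{\gamma+n}{\gamma+1}\ge\log\frac n{2\gamma}$. Thus

$$(\log u_n)'(\gamma)\le\frac1a\log\frac K{n^a}-\Big(\frac1a-1\Big)\log\gamma+O(1).$$

Since $K/n^a\to s$ and $a\to\alpha_*<1$, the right side is negative once $\gamma$ exceeds a constant $M\ge1$ that does not depend on $n$.

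Suppose $\gamma>K$. Then $\gamma/(\gamma+i)\ge K/(K+i)$, so

$$\gamma\,(\log u_n)'(\gamma)\le K-K\log\frac{K+n}{K+1}+q.$$

This is negative for large $n$, because $n/K\to\infty$.

Hence $u_n$ decreases on $[M,\infty)$. On $(0,M]$ it is uniformly bounded, by part (ii) with $x=0$ and the fact that $h(\gamma)=O(\gamma)$. ∎

## S3 Proof of Theorem 3

By Proposition 1, every subsequence has a further subsequence along which (5) holds almost surely. It therefore suffices to prove Theorems 3 and 4, with ordinary limits, for a deterministic sequence of samples satisfying (5). We fix such a sequence here and in Section S4.

Put $r_n(x,\gamma)=R_n(a+xV^{-1/2},\gamma)$, and set $r_n=0$ when $a+xV^{-1/2}\notin(0,1)$. By Proposition 2(i) and (iii) with $q=2$, there is $c'>0$ such that, for large $n$,

$$r_n(x,\gamma)\le C\,e^{-c'x^2}\,\gamma(1+\gamma)^{-2}.$$

So there is a fixed compact set $D\subset\mathbb R\times(0,\infty)$ outside which $r_n\le1/2$. We may assume that $D$ contains $(0,\gamma_*)$, where $\gamma_*=\alpha_*+\theta_*$.

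For large $n$, the function $r_n$ is continuous on $D$, and $r_n(0,a)=1$. Hence $r_n$ attains its supremum, and all its maximizers $(\hat x_n,\hat\gamma_n)$ lie in $D$. By Proposition 2(ii), $r_n$ converges uniformly on $D$ to $e^{-x^2/2}h(\gamma)$. This limit is continuous, and by Section 2.2 its only maximizer is $(0,\gamma_*)$. Therefore

$$\hat x_n=V^{1/2}(\hat\alpha_n-a)\to0,\qquad\hat\gamma_n\to\gamma_*.\tag{S6}$$

With Proposition 2(i), this gives $\hat\alpha_n=\alpha_*+o(1/\log n)$ and $\hat\theta_n=\hat\gamma_n-\hat\alpha_n\to\theta_*$. ∎

## S4 Proof of Theorem 4

Take $q$ as in (4). By Section 2.2, $0<h(\gamma)\le C\gamma(1+\gamma)^{-q}$, so $H_*$ is well defined.

Let $x=V^{1/2}(\alpha-a)$. With respect to $\mathrm dx\,G_\gamma(\mathrm d\gamma)$, the posterior of $(x,\gamma)$ has a density proportional to

$$m_n(x,\gamma)=r_n(x,\gamma)\,g_\alpha(a+xV^{-1/2}).$$

By Proposition 2(ii) and the continuity of $g_\alpha$ at $\alpha_*$, this converges pointwise to $m(x,\gamma)=g_\alpha(\alpha_*)\,e^{-x^2/2}h(\gamma)$.

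Choose $\delta>0$ such that $g_\alpha$ is bounded on $[\alpha_*-2\delta,\alpha_*+2\delta]\subset(0,1)$. For large $n$ and $|x|\le\delta V^{1/2}$, Proposition 2(iii) bounds $m_n$ by a constant times $e^{-c'x^2}\gamma(1+\gamma)^{-q}$, which is integrable by (4). The same proposition bounds the integral of $m_n$ over $|x|>\delta V^{1/2}$ by

$$C\,V^{1/2}e^{-cK\delta^2}\int_0^1(1-\alpha)^q\,G_\alpha(\mathrm d\alpha)\int_0^\infty\frac{\gamma}{(1+\gamma)^q}\,G_\gamma(\mathrm d\gamma)\longrightarrow0.$$

By dominated convergence, $m_n\to m$ in $L^1$. So the posterior is proper for large $n$, and the posterior law of $(x,\gamma)$ converges in total variation to $\mathcal N(0,1)\otimes H_*$.

Finally, $V^{1/2}(\alpha-\hat\alpha_n)=x-\hat x_n$. The total variation distance between $\mathcal N(-\hat x_n,1)$ and $\mathcal N(0,1)$ is at most $|\hat x_n|$, which tends to zero by (S6). ∎

## S5 Proof of Theorems 1 and 2

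We use two facts from Pitman and Yor (1997, Propositions 10 and 14).

- Let $E_1<E_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $T=\sum_jE_j^{-1/\alpha_0}$. The ranked weights of $\mathrm{PYP}(\alpha_0,0)$ are distributed as $(E_j^{-1/\alpha_0}/T)_{j\ge1}$.
- The law of the ranked weights of $\mathrm{PYP}(\alpha_0,\theta_0)$ is absolutely continuous with respect to their law for $\theta_0=0$.

BFN use the same reduction. By the law of the iterated logarithm, $\#\{j:E_j<y\}=y+O(y^{2/3})$ almost surely as $y\to\infty$. So, for $\theta_0=0$,

$$\bar F(x)=\#\{j:E_j<(Tx)^{-\alpha_0}\}=T^{-\alpha_0}x^{-\alpha_0}+O(x^{-2\alpha_0/3}).$$

Thus $P$ almost surely satisfies Assumption 1, with $\alpha_*=\alpha_0$ and some $L=L(P)$. By absolute continuity, the same holds for every $\theta_0>-\alpha_0$.

We may now apply Proposition 1 and Theorems 3 and 4 conditionally on $P$. By bounded convergence, conditional convergence in probability implies unconditional convergence in probability. The first limit in (5) identifies $L\Gamma(1-\alpha_0)=S_{\alpha_0,\theta_0}$ almost surely, so Theorem 3 gives Theorem 1.

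Since $\hat\alpha_n\to\alpha_0$ and $V\to\infty$ in probability, Theorem 4 gives the first claim of Theorem 2. For the second, put $\gamma_0=\alpha_0+\theta_0$. The measure $H_*$ is a function of $P$, and it has no atoms because $G_\gamma$ has a density. Let $W$ be the largest of $1,\frac12,\frac13,\dots$ such that $H_*(|\gamma-\gamma_0|\le2W)\le\frac12$. Conditionally on $P$, the number $W$ is constant, and

$$\Pi(|\theta-\theta_0|\le W\mid\mathbf X_n)\le\Pi(|\gamma-\gamma_0|\le2W\mid\mathbf X_n)+\Pi(|\alpha-\alpha_0|>W\mid\mathbf X_n)\le\tfrac12+o_p(1).$$

Integrating over $P$ completes the proof. ∎

## S6 The conditions on the prior

This section justifies Remark 1 and is not used in the proofs above.

**Condition (4) is necessary for a posterior to exist.** Suppose that $\int e^{\ell_n}\,\mathrm dG<\infty$ for one sample of size $n$. By Tonelli's theorem, $e^{\ell_n}$ is $G_\alpha$-integrable for some fixed $\gamma$, and $G_\gamma$-integrable for some fixed $\alpha$. By (1), the first of these functions is at least a positive multiple of $(1-\alpha)^n$. The second is at least a positive multiple of $\gamma(1+\gamma)^{-n}$. Hence (4) holds with $q=n$.

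BFN state only the condition $\int h\,\mathrm dG_\gamma<\infty$, which does not ensure existence. For example, $G_\gamma(\mathrm d\gamma)=e^\gamma\,\mathrm d\gamma$ satisfies it but violates (4).

**Positivity of $g_\alpha$ is not enough.** Let $G_\gamma$ be proper with a positive density. Take $g_\alpha(\alpha)\propto\exp(-e^{1/|\alpha-\alpha_*|})$ for $\alpha\ne\alpha_*$, and $g_\alpha(\alpha_*)=1$. The interval $I_n=\{|\alpha-\alpha_*|\le1/(2\log n)\}$ has prior mass $O(e^{-n^2})$.

The likelihood $e^{\ell_n}$ is at most one everywhere, and at least $(8n)^{-n}$ on $[\frac14,\frac34]\times[1,2]$. So the posterior mass of $I_n$ tends to zero, whatever the data. The conclusion of Theorem 4, even for rectangles only, would combine with Theorem 3 to make this mass tend to one in probability.

## References

Ascolani, F., Beraha, M. and Favaro, S. (2026). Asymptotic regimes for maximum likelihood estimation in the Ewens–Pitman model: when the strength parameter matters. arXiv:2606.13554.

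Balocchi, C., Favaro, S. and Naulet, Z. (2022). Bayesian nonparametric inference for "species-sampling" problems. arXiv:2203.06076. Published in *Statistical Science*, doi:10.1214/24-STS961.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Favaro, S. and Naulet, Z. (2023). Near-optimal estimation of the unseen under regularly varying tail populations. *Bernoulli* 29. arXiv:2104.03251.

Fisher, R. A., Corbet, A. S. and Williams, C. B. (1943). The relation between the number of species and the number of individuals in a random sample of an animal population. *Journal of Animal Ecology* 12, 42–58.

Franssen, S. E. M. P. and van der Vaart, A. W. (2022). Empirical and full Bayes estimation of the type of a Pitman–Yor process. arXiv:2208.14255.

Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. *Probability Surveys* 4, 146–171.

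Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory*. Springer.

Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. *Journal of Mathematics and Mechanics* 17, 373–401.

Koriyama, T., Matsuda, T. and Komaki, F. (2026). Asymptotic mixed normality of maximum likelihood estimator for Ewens–Pitman partition. *Advances in Applied Probability* 58. arXiv:2207.01949.

Lijoi, A., Mena, R. H. and Prünster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. *Biometrika* 94, 769–786.

Pitman, J. (2006). *Combinatorial Stochastic Processes*. Lecture Notes in Mathematics 1875. Springer.

Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Annals of Probability* 25, 855–900.
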